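\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\alph*)}, ref={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}

\title{Smooth subvarieties of Jacobians, without cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using complex cobordism, Benoist and Debarre proved that the minimal class $\theta^c/c!$ on a very general Jacobian of dimension at least $4c-2$ lies outside the group generated by the classes of smooth subvarieties, under a condition on the binary digits of~$c$. We give a short proof, and extend the result to every $c\geq 2$. The proof compares the Chern and Todd classes of the normal bundle modulo~$2$.
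\end{abstract}

\maketitle

\section{Introduction}

On a smooth projective complex variety $X$ of dimension $n$, every subvariety of codimension $c$ has a class in $H^{2c}(X,\Z)$, and the integral combinations of these classes are called algebraic. Borel and Haefliger \cite[Section~5.17]{BH} asked whether singular subvarieties are needed to obtain them all.

\begin{quest}\label{question}
Can every algebraic class in $H^{2c}(X,\Z)$ be represented by a cycle whose components are smooth?
\end{quest}

This is so when $n\leq 5$, by work of Hironaka \cite{Hironaka} and Kleiman \cite{Kleiman}, and when $n<2c$, by a theorem of Koll\'ar and Voisin \cite{KV}. Hartshorne, Rees, and Thomas \cite{HRT} showed that the answer is negative in general, and Benoist \cite{Benoist} found counterexamples with $n=2c$. We refer to \cite{Bourbaki} for a survey.

This article concerns the minimal classes $\frac{\theta^c}{c!}$ on a very general Jacobian $(X,\theta)$. Debarre \cite[Th\'eor\`eme~6]{Debarre} proved that they are counterexamples for $c=2$ and $n\geq 7$. Benoist and Debarre \cite[Theorem~1.2]{BD} then proved the following theorem under the additional hypothesis $\alpha(c+\alpha(c))>\alpha(c)$, where $\alpha(m)$ is the sum of the binary digits of $m$.

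\begin{thm}[Theorems~\ref{thsmooth} and~\ref{ththree}]\label{main}
Fix integers $c\geq 2$ and $n\geq 4c-2$. On a very general complex Jacobian $(X,\theta)$ of dimension $n$, every odd multiple of $\frac{\theta^c}{c!}$ is algebraic and lies outside the subgroup of $H^{2c}(X,\Z)$ generated by the classes of smooth subvarieties.
\end{thm}

Their hypothesis fails for $c\in\{0,1,3\}$. The whole of their theorem is therefore contained in the case $c\neq 3$, which we prove in Sections~\ref{secCong} and~\ref{secSmooth}. The case $c=3$, raised as an open problem in \cite[Section~1]{BD}, takes one more computation, given in Section~\ref{secMore}.

The proof in \cite{BD} decomposes the class of a smooth subvariety $Y\subset X$ in the complex cobordism of $X$. It then applies congruences for Chern numbers, which rest on the theorems of Milnor and Quillen on the cobordism ring, on Hazewinkel's generators, and on a theorem of Rees and Thomas. We use none of these. We start instead from the second method of Benoist and Debarre \cite[Section~4]{BD}, which they carry out for $c=4$ and regard as intractable for large $c$. It combines Sommese's Barth--Lefschetz theorem, the Grothendieck--Riemann--Roch theorem, and the integrality of the Chern character on a torus. The idea of pairing a Barth--Lefschetz theorem with Riemann--Roch in this problem goes back to \cite{Debarre}.

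We add two observations. First, Sommese's theorem is a statement on homotopy groups, so real subtori of $X$ of small dimension can be deformed into $Y$. This forces the Chern character of the normal bundle $N$ of $Y$ to be integral in low degrees, in analogy with Schwarzenberger's conditions on projective space \cite[Appendix One]{Hirzebruch}. Second, this integrality implies that $c(N)$ and a rescaling of $\td(N)^{-1}$ agree modulo~$2$, which one sees by taking logarithms. No Todd polynomial has to be expanded. It follows that if $[Y]$ were an odd multiple of $\frac{\theta^c}{c!}$, then $\ch_{2c}(\cO_Y)$ would not be integral.

When $n$ is larger, the first observation alone determines which classes can be smoothed.

\begin{thm}[Theorem~\ref{thlarge}]\label{main2}
Fix integers $c\geq 2$, $k>\log_2c$, and $n\geq 2c(k+1)-1$. On a very general complex Jacobian $(X,\theta)$ of dimension $n$, the classes of smooth subvarieties of codimension $c$ generate the group $\Z\,\theta^c$.
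\end{thm}

\subsection*{Conventions}
Subvarieties are closed and irreducible. We write $v$ for the $2$-adic valuation on $\Q$ and set $R=\{x\in\Q\mid v(x)\geq 0\}$. We use Legendre's formula $v(m!)=m-\alpha(m)$ and its consequences
\begin{equation}\label{Legendre}
\frac{2^{m-1}}{m!}\in R\qquad\text{and}\qquad v\left(\binom{2m}{m}\right)=\alpha(m)\qquad\text{for } m\geq 1.
\end{equation}
The integral cohomology of a torus is torsion-free, and we view it as a subring of the rational cohomology.

\section{Congruences of power series}\label{secCong}

\subsection{A logarithm}
Define a power series $u$ and rational numbers $\gamma_j$ by
$$u(t)=\frac{e^{2t}-1}{2t(1+t)}\qquad\text{and}\qquad \log u(t)=\sum_{j\geq 1}\gamma_j\frac{t^j}{j!}.$$

\begin{lem}\label{gamma}
One has $\gamma_j\in 2R$ for all $j$, and $v(\gamma_j)>\alpha(j)$ for all $j\neq 3$.
\end{lem}

\begin{proof}
The expansion $\log\frac{e^{2t}-1}{2t}=t+\frac{t^2}{6}-\frac{t^4}{180}+\cdots$ gives
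$$(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=\left(0,\tfrac43,-2,\tfrac{88}{15}\right),$$
which settles the cases $j\leq 4$. By \eqref{Legendre}, the series $u$ belongs to $1+tR[[t]]$. Hence $u'/u\in R[[t]]$, that is, $\gamma_j\in (j-1)!\,R$. Suppose that $j\geq 5$, and set $m=\lceil j/2\rceil\geq 3$. The product $(j-1)!$ has $m-1$ even factors, one of which is $4$, so $v(\gamma_j)\geq m$. Finally, $m>\alpha(j)$ because $2^{\alpha(j)}\leq j+1\leq 2m+1<2^m$.
\end{proof}

\subsection{The Chern and Todd series}\label{parseries}
Given $c\geq 2$ and integers $a_1,\dots,a_c$, choose $x_1,\dots,x_c\in\C$ such that
$$A(t):=1+\sum_{j=1}^c a_j\frac{t^j}{j!}=\prod_{i=1}^c(1+x_it).$$
Define numbers $p_j$ and $b_j$, for $j\geq 0$, by
$$p_j=\sum_{i=1}^c x_i^j\qquad\text{and}\qquad B(t):=\prod_{i=1}^c\frac{e^{2x_it}-1}{2x_it}=\sum_{j\geq 0}b_j\frac{t^j}{j!},$$
where a factor with $x_i=0$ is read as $1$. These numbers are rational, being symmetric polynomials in the $x_i$ with rational coefficients.

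\begin{prop}\label{cong}
Assume that $c\neq 3$ and that $p_1,\dots,p_{c-1}$ and $\binom{2c}{c}p_c$ belong to $R$. Then $b_c-a_c\in 2R$.
\end{prop}

\begin{proof}
We compute in $\Q[t]/(t^{c+1})$. The $R$-span $D$ of the elements $\frac{t^j}{j!}$ is a subring which contains $A$, and
$$B(t)=A(t)\prod_{i=1}^c u(x_it)=A(t)\exp\Bigg(\sum_{j=1}^c\gamma_jp_j\frac{t^j}{j!}\Bigg).$$
We have $v(p_j)\geq 0$ for $j<c$, and $v(p_c)\geq-\alpha(c)$ by \eqref{Legendre}. By Lemma~\ref{gamma}, the argument of the exponential is thus $2h$ for some $h\in D$. Since $\frac{2^m}{m!}\in 2R$ for $m\geq 1$, we get $\exp(2h)\in 1+2D$. Therefore $B-A\in 2D$, and we take the coefficient of $\frac{t^c}{c!}$.
\end{proof}

\section{Normal bundles in abelian varieties}\label{secSmooth}

\subsection{The Chern character on a torus}
The following standard consequence of Bott periodicity is also the basis of \cite[Section~4]{BD}.

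\begin{lem}\label{torus}
A topological complex vector bundle on a compact real torus $T$ has integral Chern character. So does a coherent sheaf on a complex abelian variety.
\end{lem}

\begin{proof}
The splitting $\Sigma(U\times V)\simeq\Sigma U\vee\Sigma V\vee\Sigma(U\wedge V)$ for CW complexes \cite[Proposition~4I.1]{Hatcher} shows by induction that $\Sigma T$, hence also $\Sigma^2T$, is homotopy equivalent to a wedge of spheres. The Chern character is integral on spheres, and it carries the Bott isomorphism $\widetilde K^0(T)\simeq\widetilde K^0(\Sigma^2T)$ to the double suspension isomorphism in cohomology \cite[Section~1.10]{AH}. This proves the first assertion. The second follows by taking a finite locally free resolution.
\end{proof}

\subsection{Three integrality conditions}\label{parint}
Let $(X,\theta)$ be a principally polarized complex abelian variety of dimension $n$, and set $\theta_j=\frac{\theta^j}{j!}$. A symplectic basis of $H_1(X,\Z)$ identifies $X$ with $\mathbb R^{2n}/\Z^{2n}$ and $\theta$ with $\sum_i ds_{2i-1}\wedge ds_{2i}$. For $j\leq n$, the class $\theta_j$ is thus integral and has degree $\pm1$ on the subtorus $T_j=\mathbb R^{2j}/\Z^{2j}$ given by the first $2j$ coordinates. In particular, a rational multiple $q\theta_j$ is integral only if $q\in\Z$. We assume that
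\begin{equation}\label{Hodge}
\text{for all $j$, the Hodge classes in $H^{2j}(X,\Q)$ are the multiples of $\theta_j$.}
\end{equation}
Then $X$ is simple: a polarization on a nonzero quotient of smaller dimension would pull back to a nonzero divisor class with vanishing $n$-th power, which \eqref{Hodge} excludes.

Let $f\colon Y\hookrightarrow X$ be a smooth subvariety of codimension $c\geq 2$, with normal bundle $N$, and assume that $n\geq 4c-2$. Sommese's theorem on smooth subvarieties of simple abelian varieties \cite[Corollary~3.5 and (3.6.1)]{Sommese} states that
\begin{equation}\label{Sommese}
\pi_i(X,Y)=0\qquad\text{for } i\leq n-2c+1.
\end{equation}

We first describe $c(N)$, following \cite[Section~3.3]{BD}. By \eqref{Sommese}, the restriction $H^{i}(X,\Z)\to H^{i}(Y,\Z)$ is an isomorphism of Hodge structures for $i\leq n-2c$, hence for $i\leq 2c-2$. As Chern classes are Hodge classes, \eqref{Hodge} gives integers $a_j$ with $c_j(N)=a_jf^*\theta_j$ for $j<c$. It also gives an integer $a_c$ with
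$$[Y]=a_c\theta_c,$$
and $c_c(N)=f^*[Y]=a_cf^*\theta_c$ by the self-intersection formula \cite[Corollary~6.3]{Fulton}.

We apply the notation of Section~\ref{parseries} to these integers. Since $c(N)=f^*A(\theta)$, the rational characteristic classes of $N$ can be computed with the $x_if^*\theta$ as Chern roots:
$$\ch(N)=f^*\sum_{j\geq 0}p_j\theta_j,\qquad \td(N)^{-1}=f^*\prod_{i=1}^c\frac{1-e^{-x_i\theta}}{x_i\theta}=f^*B(-\theta/2).$$
For a vector bundle $E$ on $Y$, the Grothendieck--Riemann--Roch theorem \cite[Theorem~15.2]{Fulton} reads $\ch(f_*E)=f_*(\ch(E)\td(N)^{-1})$. With the projection formula, it gives
\begin{equation}\label{GRR}
\ch(f_*\cO_Y)=a_c\theta_c\,B(-\theta/2),\qquad \ch(f_*N)=\ch(f_*\cO_Y)\sum_{j\geq 0}p_j\theta_j.
\end{equation}
Both classes are integral by Lemma~\ref{torus}.

\begin{prop}\label{integral}
In this setting, the following numbers are integers:
\begin{enumerate}
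\item\label{ia} $p_j$ whenever $2j\leq n-2c+1$, and in particular whenever $j<c$;
\item\label{ib} $\binom{2c}{c}a_cp_c$;
\item\label{ic} $2^{-c}\binom{2c}{c}a_cb_c$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $2j\leq n-2c+1$. The torus $T_j$ is a CW complex of dimension $2j$. By \eqref{Sommese} and the compression lemma \cite[Lemma~4.6]{Hatcher}, its inclusion in $X$ is homotopic to $f\circ g$ for some continuous map $g\colon T_j\to Y$. Then $\ch_j(g^*N)=p_j\,\theta_j|_{T_j}$. This class has degree $\pm p_j$ and is integral by Lemma~\ref{torus}, whence~\ref{ia}.

By \ref{ia} and \eqref{GRR}, the class
$$\ch(f_*N)-\ch(f_*\cO_Y)\sum_{j<c}p_j\theta_j=a_c\theta_c\,B(-\theta/2)\sum_{j\geq c}p_j\theta_j$$
is integral. Its component in $H^{4c}(X,\Q)$ is $a_cp_c\theta_c^2$, while that of $\ch(f_*\cO_Y)$ is $(-2)^{-c}a_cb_c\theta_c^2$. As $\theta_c^2=\binom{2c}{c}\theta_{2c}$ and $2c\leq n$, we obtain \ref{ib} and~\ref{ic}.
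\end{proof}

\subsection{The parity of the class}

\begin{thm}\label{thsmooth}
Theorem~\ref{main} holds for $c\neq 3$.
\end{thm}

\begin{proof}
On the Jacobian of a curve $C$ of genus $n$, the Abel--Jacobi image of $C^{(n-c)}$ has class $\theta_c$ by Poincar\'e's formula \cite[11.2.1]{BL}, so all integral multiples of $\theta_c$ are algebraic. A very general Jacobian satisfies \eqref{Hodge} by \cite[Theorem~17.5.1]{BL}. It therefore suffices to show that $a_c$ is even in the setting of Section~\ref{parint}.

Suppose that $a_c$ is odd. By Proposition~\ref{integral}\ref{ia} and~\ref{ib}, the hypotheses of Proposition~\ref{cong} hold, so $v(b_c)=0$. Using \eqref{Legendre}, we find
$$v\left(2^{-c}\binom{2c}{c}a_cb_c\right)=\alpha(c)-c=-v(c!)<0,$$
since $c\geq 2$. This contradicts Proposition~\ref{integral}\ref{ic}.
\end{proof}

This completes the proof of the theorem of Benoist and Debarre.

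\section{Codimension 3 and large dimension}\label{secMore}

The two results of this section go beyond that theorem. We keep the notation of Section~\ref{parint}.

\subsection{Codimension 3 cycles}
Here we replace Proposition~\ref{cong} with the integrality of $\ch_5(f_*\cO_Y)$ and $\ch_9(f_*\cO_Y)$.

\begin{thm}\label{ththree}
Theorem~\ref{main} holds for $c=3$.
\end{thm}

\begin{proof}
As before, we must show that $a_3$ is even. The elementary symmetric functions of $x_1,x_2,x_3$ are $e_1=a_1$, $e_2=a_2/2$, and $e_3=a_3/6$. Thus \eqref{GRR} reads $\ch(f_*\cO_Y)=\prod_i(1-e^{-x_i\theta})$. The coefficient of $\theta_m$ in this product is, up to sign,
$$F_m=\sum_{\substack{i+j+k=m\\ i,j,k\geq 1}}\frac{m!}{i!\,j!\,k!}\,x_1^ix_2^jx_3^k=e_1^m-\sum_{i<j}(x_i+x_j)^m+\sum_i x_i^m\qquad(m\geq 1).$$
As $n\geq 10$, both $F_5$ and $F_9$ are integers.

Suppose that $a_3$ is odd, so that $v(e_3)=-1$. From $F_5=10e_3(2e_1^2-e_2)$, we get $e_2\in R$. The multinomial coefficients in $F_9$ are even, since their valuations are $\alpha(i)+\alpha(j)+\alpha(k)-2\geq 1$. Hence there is an identity of symmetric polynomials
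$$F_9=2\,(q_0+q_1e_3+q_2e_3^2+q_3e_3^3),$$
where $q_i\in\Z[e_1,e_2]$ is homogeneous of degree $9-3i$ in $x_1,x_2,x_3$. Evaluating it at the three cube roots of unity, where $e_1=e_2=0$, $e_3=1$, and $F_9=6$, shows that the constant $q_3$ is $3$. For our values of the $x_i$, the last term $6e_3^3$ has valuation $-2$ and the other terms have valuation at least $-1$. So $F_9$ is not an integer, a contradiction.
\end{proof}

\subsection{Jacobians of large dimension}
The next lemma is essentially de Smit's criterion \cite{deSmit} for algebraic integers. We include a proof.

\begin{lem}\label{algint}
If $2^k>c$ and $p_1,\dots,p_{ck}\in\Z$, then the $x_i$ are algebraic integers.
\end{lem}

\begin{proof}
Otherwise, we can choose a prime $\ell$, an embedding $\overline{\Q}\subset\overline{\Q}_\ell$, and a numbering such that the $x_i$ with $|x_i|_\ell>1$ are $x_1,\dots,x_r$, with $r\geq 1$. The sums $p'_j=x_1^j+\dots+x_r^j$ then satisfy $|p'_j|_\ell\leq 1$ for $1\leq j\leq ck$. The polynomial $P(y)=\prod_{i\leq r}(y-x_i^{-1})$ is Galois-invariant over $\Q_\ell$ and its roots have absolute value less than $1$, so $P\in y^r+\ell\,\Z_\ell[y]$. Hence $y^{rk}\equiv\ell^k\sum_{s=0}^{r-1}w_sy^s$ modulo $P$, for some $w_s\in\Z_\ell$. Setting $y=x_i^{-1}$, multiplying by $x_i^{rk}$, and summing over $i\leq r$ gives $r=\ell^k\sum_s w_sp'_{rk-s}$. So $\ell^k$ divides $r$, which is impossible as $1\leq r\leq c<2^k$.
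\end{proof}

\begin{thm}\label{thlarge}
Let $(X,\theta)$ satisfy \eqref{Hodge}, as a very general Jacobian does. If $c\geq 2$ and $n\geq 2c(k+1)-1$ for an integer $k$ with $2^k>c$, then the classes of smooth subvarieties of $X$ of codimension $c$ generate $\Z\,\theta^c$.
\end{thm}

\begin{proof}
Let $Y$ be such a subvariety. We have $n\geq 4c-2$ and $2ck\leq n-2c+1$, so the $x_i$ are algebraic integers by Proposition~\ref{integral}\ref{ia} and Lemma~\ref{algint}. Their product $a_c/c!$ is rational, hence an integer, and $[Y]\in\Z\,\theta^c$. Conversely, $3\theta$ and $4\theta$ are very ample classes by Lefschetz's theorem. By Bertini's theorem, $3^c\theta^c$ and $4^c\theta^c$ are classes of smooth complete intersections, and they generate $\Z\,\theta^c$.
\end{proof}

\begin{thebibliography}{HRT74}

\bibitem[AH61]{AH}
M.~F. Atiyah and F.~Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc. Sympos. Pure Math., vol.~III, Amer. Math. Soc., 1961, pp.~7--38.

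\bibitem[Ben24a]{Benoist}
O.~Benoist, \emph{On the subvarieties with nonsingular real loci of a real algebraic variety}, Geom. Topol. \textbf{28} (2024), 1693--1725.

\bibitem[Ben24b]{Bourbaki}
O.~Benoist, \emph{Smoothing low-dimensional algebraic cycles (after Koll\'ar and Voisin)}, S\'eminaire Bourbaki, exp.~1228 (2024), arXiv:2407.04000.

\bibitem[BD23]{BD}
O.~Benoist and O.~Debarre, \emph{Smooth subvarieties of Jacobians}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of Claire Voisin (2023), Art.~2, arXiv:2205.12761.

\bibitem[BL04]{BL}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[BH61]{BH}
A.~Borel and A.~Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France \textbf{89} (1961), 461--513.

\bibitem[Deb95]{Debarre}
O.~Debarre, \emph{Sous-vari\'et\'es de codimension $2$ d'une vari\'et\'e ab\'elienne}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{321} (1995), 1237--1240.

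\bibitem[dS93]{deSmit}
B.~de Smit, \emph{Algebraic numbers with integral power traces}, J. Number Theory \textbf{45} (1993), 112--116.

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HRT74]{HRT}
R.~Hartshorne, E.~Rees, and E.~Thomas, \emph{Nonsmoothing of algebraic cycles on Grassmann varieties}, Bull. Amer. Math. Soc. \textbf{80} (1974), 847--851.

\bibitem[Hat02]{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.

\bibitem[Hir68]{Hironaka}
H.~Hironaka, \emph{Smoothing of algebraic cycles of small dimensions}, Amer. J. Math. \textbf{90} (1968), 1--54.

\bibitem[Hirz66]{Hirzebruch}
F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., with appendices by R.~L.~E. Schwarzenberger and A.~Borel, Springer, 1966.

\bibitem[Kle69]{Kleiman}
S.~Kleiman, \emph{Geometry on Grassmannians and applications to splitting bundles and smoothing cycles}, Publ. Math. IH\'ES \textbf{36} (1969), 281--297.

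\bibitem[KV24]{KV}
J.~Koll\'ar and C.~Voisin, \emph{Flat pushforwards of Chern classes and the smoothability of cycles below the middle dimension}, Ann. of Math. (2) \textbf{200} (2024), 771--797.

\bibitem[Som82]{Sommese}
A.~J. Sommese, \emph{Complex subspaces of homogeneous complex manifolds II. Homotopy results}, Nagoya Math. J. \textbf{86} (1982), 101--129.

\end{thebibliography}

\end{document}
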